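\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[a4paper,total={5.9in,8.8in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sb}{\mathbb S}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Head-on collisions of traveling waves for the suspension bridge equation: inelasticity and near-elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the simulations of Chen and McKenna, the traveling waves of the suspension bridge equation $u_{tt}+u_{xxxx}+e^u-1=0$ have appeared to interact like solitons. We prove that they are not solitons, and we explain near the critical speed why they look like solitons. First, for spectrally stable waves of any amplitude and shape, and for almost every pair of speeds in $[\frac12,\sqrt2)$, a head-on collision sends radiation outside the cone $|x|\le\sqrt2\,t$: the energy norm there is not $O(t^{-s})$ for any $s>1$. The proof continues the radiation amplitude to complex wave numbers and finds a pole. Second, two waves of amplitude $\e$, whose speeds are close to $\sqrt2$, pass through each other. Up to shifts of their crests and envelopes, they recover their shapes with relative error $O(\e^3)$ and keep them until a time $e^{\delta/\e}$. No computer assistance is used.
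\end{abstract}

\section{Introduction}

This paper is concerned with the collision of two traveling waves of the suspension bridge equation
\begin{equation}\label{eq:SB}
u_{tt}+u_{xxxx}+e^u-1=0,\qquad (t,x)\in\R^2,
\end{equation}
where $u$ is the downward deflection of the deck. A traveling wave of speed $c\in(0,\sqrt2)$ is a solution $\phi(\pm x-ct)$ with
\begin{equation}\label{eq:TW}
\phi''''+c^2\phi''+e^\phi-1=0,\qquad \phi\in H^4(\R)\setminus\{0\}.
\end{equation}

Chen and McKenna \cite{CM1,CM2} introduced \eqref{eq:SB} and observed numerically that there are many such waves, that some are stable, and that stable waves emerge from a collision apparently unchanged; see also \cite{CMZ}. The first two observations have since been supported by proofs. Existence was obtained for almost every speed in \cite{SvdB} and on explicit intervals in \cite{SW,BBLM}, and 36 waves were certified at $c=1.3$ in \cite{BHMP}. Orbital stability was treated variationally in \cite{BF} and with computer assistance in \cite{NPM}. Van der Aalst and Cadiot \cite{AC}, whose work is our starting point, proved existence and orbital (in)stability of two-dimensional waves on a strip. All of these results concern a single wave. We know of no rigorous result on the third observation.

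We prove two results on head-on collisions. Theorem \ref{thm:inelastic} is not perturbative. Take any two continuous families of spectrally stable waves with speeds in $[\frac12,\sqrt2)$. For an open set of pairs of speeds of full measure, the solution which consists of the two waves at $t=-\infty$ satisfies
\[
\limsup_{t\to+\infty}\;t^s\,\|(u,u_t)(t)\|_{H^2\times L^2(|x|>\sqrt2t)}=\infty\qquad\text{for every }s>1 .
\]
Hence it does not converge at such a rate to the original waves, or to any other finite sum of traveling waves. By contrast, multi-solitons of integrable equations such as KdV converge exponentially at both ends.

Theorem \ref{thm:elastic} shows that the defect can be very small. Waves with speeds $\sqrt2-O(\e^2)$ survive the collision with relative error $O(\e^3)$, and they persist for an exponentially long time. We also compute the shift of their crests.

We do not show that the exceptional set of speeds is empty, that the radiated energy has a positive limit, or that the small waves persist forever. On the strip of \cite{AC}, our results concern the solutions that do not depend on the transverse variable.

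The model for such a pair of statements is the work of Martel and Merle on the quartic gKdV equation \cite{MM1}. The idea that exponential tails obstruct elasticity appears in \cite{MM2}; see also the recent preprint \cite{KdV}. The arguments of Martel and Merle use the one-sided propagation of KdV radiation. In \eqref{eq:SB} radiation travels at every velocity, and the profiles are neither explicit nor unique. We first show that a solution without radiation decays exponentially outside a cone. Its radiation amplitude then continues to complex wave numbers, where it has a pole. The residue is the product of a transmission coefficient of one wave and a reflection coefficient of the other. Finally, spectral stability prevents a wave from being reflectionless.

For small waves, the closest results are those of Hoffman and Wayne \cite{HW} on FPU lattices and of Chirilus-Bruckner, Schneider and Uecker \cite{CSU} on wave packets, whose multiple-scale ansatz we follow. After the collision we use a localized momentum, as Martel, Merle and Tsai \cite{MMT} did for the Schr\"odinger equation. It is not monotone here, but a slowly widening cutoff makes its loss logarithmic in time.

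Section \ref{sec:setup} fixes notation and constructs the incoming solution. Section \ref{sec:rad} treats radiation. Sections \ref{sec:small} and \ref{sec:stab} describe small waves during and after the collision. The two theorems are stated and proved in Section \ref{sec:results}. Facts about the dispersion relation are collected in the Appendix.

\section{Set-up}\label{sec:setup}

\subsection{Energy space and traveling waves}

Let $\LL=\partial_t^2+\partial_x^4+1$ and $\GG(u)=e^u-1-u$, so that \eqref{eq:SB} reads $\LL u+\GG(u)=0$. The dispersion relation is $\omega(k)=\sqrt{1+k^4}$. We write $U=(u,u_t)$ and work in $\X=H^2\times L^2$ with $\|U\|_\X^2=\int u_{xx}^2+u^2+u_t^2$. The same integral over a set $I$ defines $\|U\|_{\X(I)}$. The energy and momentum
\[
E=\int\tfrac12u_t^2+\tfrac12u_{xx}^2+\GG(u),\qquad P=-\int u_tu_x
\]
are conserved. Since $\GG(u)\gtrsim\min(u^2,|u|)$, the energy bounds $\|u\|_\infty$ and then $\|U\|_\X$. Thus solutions are global and bounded in $\X$.

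For a wave $\phi$ of speed $c$, set
\[
\vec\phi=(\phi,-c\phi'),\qquad V=e^\phi-1,\qquad a=\tfrac12\sqrt{2-c^2},\qquad b=\tfrac12\sqrt{2+c^2}.
\]
The origin of \eqref{eq:TW} has eigenvalues $\pm a\pm ib$. By the stable manifold theorem, $V$ and its derivatives are $O(e^{-a|y|})$, and
\begin{equation}\label{eq:tail}
V(y)=\mathsf A e^{i(b+ia)y}+\text{c.c.}+O(e^{-2ay})\quad\text{as }y\to+\infty,\qquad\mathsf A\ne0 .
\end{equation}
Along a family of waves that is continuous in $H^4$, these estimates are locally uniform and $\mathsf A$ is continuous.

\begin{definition}
The wave is \emph{spectrally stable} if $H(\mu)=(\mu-c\partial_y)^2+\partial_y^4+1+V:H^4\to L^2$ is injective whenever $\Re\mu\ne0$. Being Fredholm of index zero, $H(\mu)$ is then invertible.
\end{definition}

Spectral stability follows from the conditions of \cite{GSS}: Morse index one, simple kernel and a slope condition. They were verified for a wave with $c=1.3$ in \cite{NPM}, and they persist along the branch through that wave.

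\subsection{Two approaching waves}

Let $\phi_1,\phi_2$ be waves with speeds $c_1,c_2\in[\frac12,\sqrt2)$. We put
\[
y_1=x-c_1t,\qquad y_2=-x-c_2t,\qquad c_+=c_1+c_2,\qquad k_j=b_j+ia_j ,
\]
so that $y_1+y_2=-c_+t$, $|k_j|=1$ and $\omega(k_j)=c_jk_j$. The functions $\phi_j,V_j$ are always evaluated at $y_j$. The remainder $r=u-\phi_1-\phi_2$ of a solution satisfies
\begin{equation}\label{eq:r}
(\LL+V_1+V_2)r=-V_1V_2-\mathcal Q,\qquad \mathcal Q=V_1V_2r+e^{\phi_1+\phi_2}\GG(r).
\end{equation}
Let $\Sb_0,\Sb_j,\Sb$ be the propagators on $\X$ of $\LL$, $\LL+V_j$ and $\LL+V_1+V_2$. Note that $\Sb_0$ is unitary.

\begin{lemma}\label{lem:glue}
Let $\e\in(0,1]$, $M\ge1$ and $\sigma>0$. Suppose $|V_j(y)|\le M\e e^{-\e|y|/M}$ and $\|\Sb_j(t,s)\|\le Me^{\sigma\e(t-s)}$ for $t\ge s$. Then $\|\Sb(t,s)\|\le C(M,\sigma)e^{2\sigma\e(t-s)}$ for $t\ge s$.
\end{lemma}
\begin{proof}
Choose $K$ with $2Me^{\sigma K}+2\le e^{2\sigma K}$. Consider a time interval of length $K/\e$ at distance at least $\Lambda/\e$ from $0$, and expand the propagators in Dyson series around $\Sb_0$. Every term of $\Sb-\Sb_1-\Sb_2+\Sb_0$ contains a factor
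\[
V_i(t')\,\frac{\sin((t'-t'')\omega)}{\omega}\,V_j(t''),\qquad i\ne j .
\]
Let $\zeta(\e x/\Lambda)$ be a smooth step separating the two waves. The derivative of the middle symbol is $O(K/\e)$, so its commutator with the step has norm $O(K/\Lambda)$. The factor therefore has norm at most $C_{M,K}\e^2/\Lambda$, and $\|\Sb-\Sb_1-\Sb_2+\Sb_0\|\le C_{M,K}/\Lambda\le1$ for large $\Lambda$. Thus $\|\Sb\|\le e^{2\sigma K}$ on such an interval. The remaining times have total length $O(1/\e)$ and are covered by Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem:incoming}
Let $\phi_1,\phi_2$ be spectrally stable and $\rho=c_+\min(a_1,a_2)$. There is exactly one solution of \eqref{eq:SB} for which $\|(r,r_t)\|_\X$ decays exponentially as $t\to-\infty$. It satisfies
\begin{equation}\label{eq:rate}
\|(r,r_t)(t)\|_\X\le C_{\rho'}\min(1,e^{\rho't})\qquad\text{for all }0<\rho'<\rho .
\end{equation}
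\end{lemma}
\begin{proof}
In the frame of $\phi_j$, the propagator $\Sb_j$ is a group which differs from a unitary group by compact operators. Its spectrum outside the unit circle thus consists of eigenvalues of finite multiplicity, which spectral stability excludes. So Lemma \ref{lem:glue} applies with $\e=1$ and any $\sigma>0$. Since $V_1V_2=O(e^{\rho't})$ in $L^2\cap L^\infty$, Duhamel's formula for \eqref{eq:r} from $-\infty$ is a contraction for $t\ll0$ in the norm $\sup e^{-\rho't}\|\cdot\|_\X$, for each $\rho'\in(0,\rho)$.
\end{proof}

We call this solution the \emph{collision solution}.

\section{Radiation}\label{sec:rad}

In this section $\phi_1,\phi_2$ are spectrally stable and $c_1>c_2$, so that $a_1<a_2$ and $\rho=c_+a_1$. We examine the hypothesis that the collision solution does not radiate to the left:
\begin{equation}\label{eq:H}
\|U(t)\|_{\X(x<-\sqrt2t)}=O(t^{-s})\quad\text{as }t\to+\infty,\ \text{ for some }s>1 .
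\end{equation}
We use Lemma \ref{lem:disp} and its notation throughout. In particular $v(k)=\Im\omega(k)/\Im k$ is the speed at which $|e^{i(kx+\omega t)}|$ moves to the left.

\subsection{Decay in the absence of radiation}

\begin{lemma}\label{lem:cone}
Assume \eqref{eq:H} and let $M(v,\Lambda)=\sup_t\|u(t)\|_{L^2(x+v|t|<-\Lambda)}$. Then $M(\frac32,\Lambda)\le Ce^{-\gamma\Lambda}$ for some $\gamma>0$.
\end{lemma}
\begin{proof}
Let $z=\zeta(x+\sqrt2\langle t\rangle)u$, where $\zeta$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Then $(z,z_t)\to0$ as $t\to\pm\infty$, and $\LL z=-\zeta\GG(u)+f_0+\partial_xf_1$ with $f_i$ supported in $|x+\sqrt2|t||\le3$. The functions $\zeta\GG(u),f_0,f_1$ lie in $L^1_tL^2_x$ and decay exponentially as $t\to-\infty$. Duhamel's formula holds from both ends. Hence, for any symbol $0\le\psi\le1$,
\[
z(t)=\Re\int_\R\mathbb K(t-t')\LL z(t')\,dt',\qquad \mathbb K(t)\text{ having symbol }\frac{e^{i\omega t}}{i\omega}\,(\psi-\mathbf 1_{t<0}).
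\]
Fix $\beta\in(0,\frac12)$ with $s(1-\beta)>1$. Fix $\theta>0$ so small that $\lambda=1-3\theta$ satisfies $(1+\beta)\lambda^2>1$.

\emph{Step 1: propagation.} Let $v\in[1.45,1.5]$, $0<\delta\le0.01$ and $\omega'(\xi_0)=v$. Let $\kappa$ be a small fixed multiple of $\delta$. By Lemma \ref{lem:disp}, for $|\Im k|\le\kappa$ we have $v(k)\le v+\delta$ if $\Re k\le\xi_0+2\kappa$, and $v(k)\ge v-\delta$ if $\Re k\ge\xi_0-2\kappa$. Take $n=\theta\Lambda/\kappa$ and
\[
\psi(k)=\sqrt{n/\pi}\int_{-\infty}^{\xi_0}e^{-n(k-\xi)^2}d\xi,\qquad\text{so that}\quad|\psi(k)|\le e^{n(\Im k)^2-n(\Re k-\xi_0)_+^2}.
\]
We claim that for $j=0,1$,
\begin{equation}\label{eq:prop}
\|\mathbf 1_{x<x_0}\mathbb K(t)\partial_x^j\mathbf 1_{x>x_1}\|_{L^2\to L^2}\le Ce^{-\theta\kappa\Lambda}\quad\text{if }\ x_0-x_1+vt+\delta|t|\le-2\theta\Lambda .
\end{equation}
Indeed, a matrix element between unit vectors is the integral of the symbol against $e^{ik(x_0-x_1)}g(k)$. Here $g$ is a product of two Hardy $H^2$ functions of the lower half-plane, so its $L^1$ norms on horizontal and vertical lines there are bounded. For $t>0$, move the part $\Re k\le\xi_0+2\kappa$ of the contour down to $\Im k=-\kappa$. On it, $|e^{i(k(x_0-x_1)+\omega t)}|\le e^{-2\theta\kappa\Lambda}$ and $|\psi|\le e^{\theta\kappa\Lambda}$. On the rest of the contour the exponential is at most $1$ and $|\psi|\le e^{-3\theta\kappa\Lambda}$. For $t<0$, do the same with $1-\psi$ and the part $\Re k\ge\xi_0-2\kappa$.

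\emph{Step 2: a superlinear inequality.} Let $\Lambda$ be large. For $t'\ge-\theta\Lambda/4$, estimate \eqref{eq:prop} applies to $\mathbb K(t-t')$ with $x_0=-(v+\delta)|t|-\Lambda$ and $x_1=-(v-\delta)|t'|-\lambda\Lambda$. To the left of $x_1$ the source is $O(u^2)$, and on that half-line
\[
\|u^2\|_2\le C\|u\|_2^{3/2}\|u\|_{H^1}^{1/2}\le CM(v-\delta,\lambda\Lambda)^{1+\beta}\langle t'\rangle^{-s(1-\beta)}.
\]
The times $t'<-\theta\Lambda/4$ contribute $O(e^{-\gamma\Lambda})$. With constants independent of $v,\delta,\Lambda$, we get
\[
M(v+\delta,\Lambda)\le CM(v-\delta,\lambda\Lambda)^{1+\beta}+Ce^{-2\gamma\delta\Lambda}.
\]
After multiplying $M$ by a constant, the right side can be replaced by the maximum of $M(v-\delta,\lambda\Lambda)^{1+\beta}$ and $e^{-\gamma\delta\Lambda}$, provided $\delta\Lambda$ is large.

\emph{Step 3: iteration.} Given $J$, set $\Lambda_j=\lambda^{-j}\Lambda_0$, $\delta_j=\delta_*(\lambda^j+\lambda^{J-j})$, $v_0=1.45$ and $v_j=v_{j-1}+2\delta_j$. Choose $\delta_*$ small, independently of $J$, so that $\delta_j\le0.01$ and $v_J\le\frac32$. Note that $\delta_j\Lambda_j\ge\delta_*\Lambda_0$, and that $M(v_0,\Lambda)\to0$ as $\Lambda\to\infty$. For large $\Lambda_0$, the numbers $L_j=-\log M(v_j,\Lambda_j)$ therefore satisfy $L_0\ge1$ and $L_j\ge\min((1+\beta)L_{j-1},\gamma\delta_j\Lambda_j)$. Since $(1+\beta)^{J-j}\delta_j\Lambda_j\ge\delta_*\Lambda_J$, we obtain $L_J\ge\min(\Lambda_0^{-1},\gamma\delta_*)\Lambda_J$.
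\end{proof}

Next we improve the rate. Let $\Sigma$ be the set of linear functions $\ell=-\kappa(x+vt)$ with $v>\frac32$ and $0<\kappa(v+c_1)<\rho$. It is an open triangle with a vertex at $0$, and $\kappa<a_1$ on it.

\begin{lemma}\label{lem:tube}
Assume \eqref{eq:H}. Then $e^\ell r\in L^2(\R^2)$ for all $\ell\in\Sigma$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:cone} gives $\|e^{-\kappa x}r(t)\|_2\le Ce^{3\kappa|t|/2}$ for small $\kappa$. Interpolating with \eqref{eq:rate} for $t<0$, we get the claim on $\lambda\Sigma$ for some small $\lambda$. We show that the claim on $\lambda\Sigma$ implies the claim on $\lambda'\Sigma$, where $\lambda'=\min(2\lambda,1)$.

By \eqref{eq:r}, $F=\LL r$ satisfies $|F|\le C(|V_1V_2|+|V_1r|+|V_2r|+r^2)$. We have
\begin{equation}\label{eq:ell}
\ell=\frac{\kappa(v-c_2)}{c_+}\,y_1+\frac{\kappa(v+c_1)}{c_+}\,y_2 ,
\end{equation}
and both coefficients lie in $(0,a_1)$. Hence $e^\ell V_1V_2\in L^1\cap L^2$ on $\Sigma$, and $e^\ell V_jr\in L^1$ by \eqref{eq:rate}. So $e^\ell F\in L^1$ on $\lambda'\Sigma$.

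The transform $\tilde F=\iint e^{i(\tau t+kx)}F$ is thus holomorphic in the tube over $\lambda'\Sigma$, and bounded over compact subsets of the base. Over $\lambda\Sigma$ it equals $D\tilde r$, where $D=1+k^4-\tau^2$. By Lemma \ref{lem:disp}, the zero set of $D$ in the larger tube consists of two smooth connected sheets, each meeting the smaller tube. So $\tilde F$ vanishes on it, and $f=\tilde F/D$ is holomorphic. Malgrange's inequality \cite[Section 7.3]{H} states that $|f|\sum_\alpha|\partial^\alpha D|$ at the center of a ball is at most $C\sup|Df|$ over the ball, with $C$ depending only on the radius and the degree. Hence $|f|\le C(1+|\tau|+|k|^3)^{-1}$, which is square integrable. By the Paley--Wiener theorem for tubes, $e^\ell r\in L^2$ on $\lambda'\Sigma$.
\end{proof}

\subsection{Scattering by one wave}

Let $G_1=\{k\in G:\ v(k)>\frac32,\ \Im k<a_1\}$. For $k\in G_1$, write
\[
e_k=e^{i(kx+\omega t)}=e^{-ipy_1-iqy_2},\qquad p=\frac{\omega-c_2k}{c_+},\quad q=\frac{\omega+c_1k}{c_+}=p+k .
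\]
Both $p$ and $q$ have positive imaginary part, so we may define, holomorphically in $k$,
\begin{align*}
s_1&=-H_1(ic_+q)^{-1}(V_1e^{iky}),& m_1&=1+e^{-iky}s_1,\\
s_2&=-H_2(ic_+p)^{-1}(V_2e^{-iky}),& m_2&=1+e^{iky}s_2 .
\end{align*}
Since $e_k=e^{ic_+qt+iky_1}=e^{ic_+pt-iky_2}$, we have $(\LL+V_j)(e_km_j(y_j))=0$.

\begin{lemma}\label{lem:jost}
Locally uniformly in $k\in G_1$ there is $\eta>0$ such that $m_1'$, $s_2$ and their derivatives are $O(e^{-\eta|y|})$, and
\[
m_1=\mathcal T(k)+O(e^{-\eta y})\ \text{ as }y\to+\infty,\qquad \mathcal T(k)=1-\frac{i}{4k^3+2c_1\omega}\int V_1m_1 .
\]
The holomorphic function $\mathcal T$ depends only on $\phi_1$ and is not identically zero.
\end{lemma}
\begin{proof}
Each $s_j$ solves a constant coefficient equation whose symbol has no real zero, with an exponentially decaying right side. So $s_j$ and its derivatives decay exponentially. This proves the bounds on $s_2$, and those on $m_1$ for $y<0$.

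For $s_1$ the symbol is $1+\xi^4-(c_+q-c_1\xi)^2$. The right side is $-V_1m_1e^{iky}$, whose Fourier transform is holomorphic for $0\le\Im\xi<a_1$. A zero of the symbol with $0<\Im\xi\le\Im k$ satisfies $\pm\omega(\xi)=\omega(k)+c_1(k-\xi)$, hence $\pm v(\xi)>\frac32$. With the minus sign we get $\Re\xi<0$, and the two sides have real parts of opposite signs. With the plus sign we get $\xi\in G$, and then $\xi=k$ by Lemma \ref{lem:disp}(i). Shifting the contour to $\Im\xi=\Im k+\eta$ thus picks up a single residue, which gives the claims for $y>0$.

Finally let $\Re k\to\infty$ with $\Im k$ fixed. On the real axis the symbol has modulus at least $(c_+\Im q)^2\to\infty$. Hence $\|s_1\|_2\to0$ and $\mathcal T\to1$.
\end{proof}

\subsection{The pole of the radiation amplitude}

By \eqref{eq:tail}, $\hat V_2(q)=\int e^{-iqy}V_2$ extends meromorphically to $0\le\Im q<2a_2$, with poles exactly at $k_2$ and $-\bar k_2$. We define the reflection coefficient
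\begin{equation}\label{eq:R}
\mathcal R(\xi,k)=\hat V_2(\xi+k)+\int e^{-i\xi y}V_2(y)s_2(y;k)\,dy .
\end{equation}
It depends only on $\phi_2$. By Lemma \ref{lem:disp}(iii) there is a unique $k_*\in G_1$ with $p(k_*)=k_1$. It is the wave number produced when $\phi_2$ reflects the tail of $\phi_1$.

\begin{lemma}\label{lem:pole}
If \eqref{eq:H} holds, then $\mathcal T(k_*)\,\mathcal R(k_1,k_*)=0$.
\end{lemma}
\begin{proof}
Let $\chi=e_km_1(y_1)m_2(y_2)$ and $\mathcal E_k=(\LL+V_1+V_2)\chi$. Only terms $e_km_1^{(i)}m_2^{(j)}$ with $i,j\ge1$ survive in $\mathcal E_k$. Lemma \ref{lem:jost} gives
\[
|\chi|\le C|e_k|+Ce^{-c_+t\Im p-\eta|y_2|},\qquad|\mathcal E_k|\le Ce^{-c_+t\Im p-\eta|y_1|-\eta|y_2|},
\]
and derivatives of $\chi$ obey the same bound as $\chi$. Write $|e_k|=e^\ell$.

Suppose first that $\Im q<a_1$, that is, $\ell\in\Sigma$. Then $e^\ell r\in L^1$ by Lemma \ref{lem:tube}, because $\Sigma$ is open. We may therefore multiply \eqref{eq:r} by $\chi$ and integrate by parts:
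\begin{equation}\label{eq:id}
\frac{I_1I_2}{c_+}=-\iint\chi\mathcal Q-\iint r\mathcal E_k,\qquad I_1=\int e^{-ipy}V_1m_1,\quad I_2=\int e^{-iqy}V_2m_2=\mathcal R(p,k).
\end{equation}

The right side is holomorphic near every $k\in G_1$ with $\Im p\le a_1$. For the first integral, $\Im q<2a_1$ gives $\ell/2\in\Sigma$, so $e^{\ell/2}r$ and $e^{\ell/2}V_1V_2$ lie in $L^2$. The other part of the bound on $\chi$ is handled by \eqref{eq:rate}. For the second integral, use \eqref{eq:rate} and $|y_1|+|y_2|\ge c_+|t|$.

The factor $I_2$ is holomorphic there too. Indeed $\Re q>0$ excludes $q=-\bar k_2$, while $q=k_2$ forces $k=k_2\notin G_1$ by Lemma \ref{lem:disp}(i). So \eqref{eq:id} extends to $\{k\in G_1:\Im p<a_1\}$. This set is connected, as one sees in the coordinates $(\Im k,v)$. As $k\to k_*$ within it, \eqref{eq:tail} and Lemma \ref{lem:jost} give
\[
I_1=\frac{\mathsf A_1\mathcal T(k)}{i(p-k_1)}+O(1).
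\]
The product $I_1I_2$ stays bounded and $\mathsf A_1\neq0$, which proves the claim.
\end{proof}

\subsection{A stable wave is not reflectionless}

\begin{lemma}\label{lem:generic}
For fixed $\phi_1$, we have $\mathcal T(k_*)=0$ for at most countably many $c_2<c_1$. For fixed $\phi_2$, we have $\mathcal R(k_1,k_*)=0$ for at most countably many $c_1>c_2$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:jost}, since $k_*$ determines $c_2=(\omega(k_*)-c_1k_1)/(k_*+k_1)$.

For the second, let $\Omega(k)=\omega(k)-c_2k$ and
\[
\mathcal S=\{(\xi,k):\ 0<\Im\xi<a_2,\ \ 0<\Im k<a_2,\ \ \Omega(-\xi)=\Omega(k),\ \ \Im\Omega(k)>0\}.
\]
On $\mathcal S$ we have $k\in G$, so $\Omega'(k)\ne0$ and $\mathcal S$ is a Riemann surface. By spectral stability, $s_2=-H_2(i\Omega(k))^{-1}(V_2e^{-iky})$ exists on all of $\mathcal S$, and the integral in \eqref{eq:R} is holomorphic there. Thus $\mathcal R$ is meromorphic on $\mathcal S$, with a pole wherever $\xi+k=k_2$. The injective curve $c_1\mapsto(k_1,k_*)$ lies in one component $\mathcal S_0$ of $\mathcal S$. It suffices to find such a pole in $\mathcal S_0$.

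On $\R$, the function $\Omega$ is strictly convex, with minimum at some $\xi_0$. Consider the real arc $\{\Omega(-\xi)=\Omega(k),\ -\xi<\xi_0<k\}$. Along it, $\xi$ and $k$ are analytic functions of $\Omega$ with positive derivatives, and $\xi+k$ covers $(0,\infty)$. The nearby solutions with $\Im\Omega>0$ form a connected subset of $\mathcal S$. It lies in $\mathcal S_0$, since $(k_1,k_*)$ tends to a point of the arc as $c_1\to\sqrt2$. So the set of $\theta\in(0,a_2]$ for which $\xi+k$ takes the value $b_2+i\theta$ on $\mathcal S_0$ is nonempty. It is open by the open mapping theorem.

It is also closed. The corresponding points are bounded, because $\omega(k)-\omega(k-q)=2kq+O(1)$ for bounded $q$. A limit point with $\Im\Omega>0$ has nonreal coordinates, so it lies in $\mathcal S_0$. At a limit point with $\Omega$ real we would have $\Omega(k)=\Omega(-\bar\xi)$. These two points are distinct, since $\Re(\xi+k)=b_2$, and are not both real, since $\theta>0$. This contradicts Lemma \ref{lem:disp}(iv). Hence $\theta=a_2$ is attained.
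\end{proof}

\section{Collision of small waves}\label{sec:small}

We now fix $\alpha_1,\alpha_2>0$ and take $c_j=(2-4\e^2\alpha_j^2)^{1/2}$ with $\e$ small, so that $a_j=\e\alpha_j$. No stability is assumed. With primes denoting $\partial_{y_j}$ at fixed $t$, define
\[
\|w\|_{(j)}^2=\|w''+w\|_2^2+4a_j^2\|w'\|_2^2,\qquad\|(w,\tilde w)\|_{(j)}^2=\|w\|_{(j)}^2+\|\tilde w+c_jw'\|_2^2 .
\]
The first is the quadratic form of $\partial^4+c_j^2\partial^2+1$. We have $\e\|W\|_\X\lesssim\|W\|_{(j)}\lesssim\|W\|_\X$.

\subsection{Construction of an approximate solution}

In the variables $(y_1,y_2)$, the symbol of $\LL$ is $l(\xi_1,\xi_2)=(\xi_1-\xi_2)^4+1-(c_1\xi_1+c_2\xi_2)^2$. At $\e=0$ its only integer zeros are $(\pm1,0)$ and $(0,\pm1)$. Indeed $x^4+1=2z^2$ implies $z^4-x^4=((x^4-1)/2)^2$, and Fermat's right triangle theorem forces $x^4=1$.

Let $Y_j=\e y_j$ and $\partial_j=\partial_{Y_j}$. We seek a real formal solution
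\[
u=\e\big(A(Y_1,Y_2)e^{iy_1}+B(Y_1,Y_2)e^{iy_2}+\text{c.c.}\big)+\text{other modes }e^{i(my_1+ny_2)} .
\]
The other modes are determined recursively as power series in $\e$, starting at $\e^2$, whose coefficients are differential polynomials in $A,\bar A,B,\bar B$. At $\e=0$ we have $l(0,0)=1$, $l(2,0)=9$, $l(1,1)=-7$ and $l(1,-1)=17$. The equation for the mode $(1,0)$ becomes
\begin{equation}\label{eq:amp}
8i\partial_2A+\e\mathcal F(A)+\e\big[(16\partial_1\partial_2-4\partial_2^2)A+\tfrac{10}{119}|B|^2A\big]+\e^2\mathcal G(A,B)=0 .
\end{equation}
Here $\mathcal F(A)=-4\partial_1^2A+4\alpha_1^2A-\frac59|A|^2A+O(\e)$ collects all terms free of $B$ and $\partial_2$. The cubic coefficients are $-\frac59=\frac12-1-\frac1{18}$ and $\frac{10}{119}=1-1+\frac17-\frac1{17}$. The equation for $B$ is symmetric. The system is invariant under constant phase rotations of $A$ and of $B$. A monomial of degree $d$ with $n$ derivatives has as coefficient $i^n\e^{d+n-2}$ times a real series in $\e^2$.

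We first solve $\mathcal F(A^\star)=0$ with $A^\star=\sum\e^nA_n(Y_1)$ and $A^\star(-Y)=\overline{A^\star(Y)}$. Take $A_0=\sqrt{72/5}\,\alpha_1\operatorname{sech}(\alpha_1Y)$ and
\[
L_+=-4\partial^2+4\alpha_1^2-\tfrac53A_0^2,\qquad L_-=-4\partial^2+4\alpha_1^2-\tfrac59A_0^2 .
\]
Since $L_+$ is invertible on even functions and $L_-$ on odd ones, all $A_n$ are determined, and $A_1$ is imaginary. Define $B^\star(Y_2)$ in the same way. For a large fixed $N$, let $\Phi_1^\theta(y_1)$ and $\Phi_2^\theta(y_2)$ be the single waves with amplitudes $e^{i\theta}A^\star$ and $e^{i\theta}B^\star$, truncated at order $\e^N$. They solve \eqref{eq:TW} up to $O(\e^N)$ in $L^2$.

\begin{lemma}\label{lem:wkb}
There are $\gamma,K_0>0$ such that, with $T_0=K_0\e^{-1}|\log\e|$ and for every large $N$, there is $\bar u=\Phi_1^0+\Phi_2^0+w$ with the following properties.
\begin{itemize}
\item[(i)] For $t\le T_0$, $\|w\|_\infty\le\e^{3/2}$ and $\|\LL\bar u+\GG(\bar u)\|_2\le C\e^N$. For $t\le0$, $\|(w,w_t)\|_\X+\|\LL w\|_2\le C\e^{3/2}e^{\gamma\e t}$.
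\item[(ii)] $\bar U(T_0)=\sum_j\big(\vec\Phi_j^{\theta_j}(y_j-z_j)+W_j\big)$, where $\|W_j\|_{(j)}\le C\e^{9/2}$, $z_j=O(\e)$ and $z_j-\theta_j=\frac{36}{119}a_{3-j}$. Both terms with index $j$ are $O(\e^{20})$ in $\X(|y_j|>T_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the class of functions whose derivatives of all orders $n\geq0$ are $O(e^{-\gamma|Y|})$ for all $\gamma<\min\alpha_j$. Let $\mathcal P$ be the class with this decay at $+\infty$ and polynomial growth at $-\infty$. Consider the span of the products $f(Y_1)g(Y_2)e^{i(my_1+ny_2)}$ with $f,g\in\mathcal P\cup\{1\}$, where at least one of $f,g$ is in $\mathcal D$, where $f\in\mathcal D$ if $m\ne0$, and where $g\in\mathcal D$ if $n\ne0$. This is a differential algebra.

Solve \eqref{eq:amp} order by order, integrating from $Y_2=+\infty$ with limit $A^\star$, and likewise for $B$. The terms with $g=1$ in the integrand cancel because $\mathcal F(A^\star)=0$, so we stay in the algebra. Truncate at order $\e^N$. All terms of $w$ have order at least $\e^2$ and have $f,g\in\mathcal P$. Since $Y_1+Y_2=-c_+\e t$, they decay exponentially in $\e t$ for $t<0$, and grow at most like a power of $|\log\e|$ up to $T_0$. This proves (i).

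For (ii), we claim that $A=A^\sharp+\e^3\tilde A$, and similarly for $B$, where
\[
A^\sharp=e^{i\e\vartheta(Y_2)}\big(1+\e^2\varrho(Y_2)\big)A^\star\big(Y_1+\e^2\xi(Y_2)\big)
\]
with real $\vartheta,\varrho,\xi$ vanishing at $+\infty$. We have $\mathcal F(A^\sharp)=O(\e^2)$ by phase and translation invariance, and $|B^\sharp|^2=B_0^2+O(\e^2)$. At order $\e$, equation \eqref{eq:amp} gives $8\vartheta'=\frac{10}{119}B_0^2$. As $\int B_0^2=\frac{144}5\alpha_2$, we get $\vartheta(-\infty)=-\frac{36}{119}\alpha_2$. At order $\e^2$ it gives
\[
i\big[(8\xi'+16\vartheta'+\beta_1B_0^2)A_0'+(8\varrho'-4\vartheta''+\beta_2(B_0^2)')A_0\big]=0 ,
\]
where the real constants $\beta_1,\beta_2$ come from the cubic terms with one derivative. This is solved by taking $\xi'$ and $\varrho$ to be real multiples of $B_0^2$, which proves the claim. Moreover, each term of the residual of $(A^\sharp,B^\sharp)$ in \eqref{eq:amp} contains $B^\sharp$, $\varrho$, $\vartheta'$, $\xi'$ or a derivative of them. It therefore decays in $Y_2$, and the leading coefficient of $\tilde A$ is bounded in $Y_2$.

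For $K_0$ large, at time $T_0$ every term is $O(\e^{20})$ away from the two waves, and so are the terms with $g\in\mathcal D$ near the first wave. There, up to such errors, $A^\sharp$ is a rotated translate of $A^\star$, with $z_1=-\e\xi(-\infty)$ and $\theta_1-z_1=\e\vartheta(-\infty)$. So $W_1$ is a sum of wave packets of width $\e^{-1}$. Their amplitude is $O(\e^4)$ for the modes $m=\pm1$ and $O(\e^5)$ for the others. The norm $\|\cdot\|_{(1)}$ gains a factor $\e$ on the modes $m=\pm1$, so $\|W_1\|_{(1)}\le C\e^{9/2}$. The second wave is treated in the same way.
\end{proof}

\subsection{The linearization at one wave}

We state the next two lemmas for $j=1$ and drop this index from $c,\Phi,\phi,V$. Let $\varphi=y+\theta$ and
\[
g_1=A_0(\e y)\cos\varphi,\qquad g_2=A_0(\e y)\sin\varphi,\qquad g_3=A_0'(\e y)\cos\varphi .
\]

\begin{lemma}\label{lem:coer}
Let $\mathcal B(w)=\|w\|_{(1)}^2+\int(e^{\Phi^\theta}-1)w^2$. Uniformly in $\theta$ and in small $\e$,
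\[
\delta\|w\|_{(1)}^2-C\e^3\sum_i\langle w,g_i\rangle^2\le\mathcal B(w)\le C\|w\|_{(1)}^2 .
\]
For $\theta=0$ there is an even $w\ne0$ with $\mathcal B(w)\le-\delta\|w\|_{(1)}^2$.
\end{lemma}
\begin{proof}
The expansion above gives $e^{\Phi^\theta}-1=\e(A_0+\e A_1)e^{i\varphi}+\frac49\e^2A_0^2e^{2i\varphi}+\text{c.c.}+O(\e^3)$. Normalize $\|w\|_{(1)}=1$ and split $w=w_1+w_2$, where $w_1=\e^{-1/2}Z(\e y)e^{i\varphi}+\text{c.c.}$ carries the frequencies $||\xi|-1|\le\e^{1/4}$. Then $\|w_1\|_{(1)}^2=8\|Z'\|_2^2+8\alpha_1^2\|Z\|_2^2+o(1)$ and $\|w_2\|_2\le C\e^{-1/4}$. Discarding oscillatory integrals, we get
\[
\mathcal B(w)=\|w_1\|_{(1)}^2+\tfrac89\int A_0^2\Re Z^2\,dY+\|w_2\|_{(1)}^2+2\langle f,w_2\rangle+o(1),
\]
where $f=2\e^{1/2}A_0\Re(Z+Ze^{2i\varphi})$. The two parts of $f$ concentrate at the frequencies $0$ and $\pm2$, where the symbol of the norm tends to $1$ and $9$. Their squared $L^2$ mass at distance more than $\e^{1/2}$ from these points is $O(\e)$, while the symbol is at least $\e^{1/2}$ on the frequencies of $w_2$. Completing the square in $w_2$, with minimizer $w_2^*$, thus contributes $-\int A_0^2(4(\Re Z)^2+\frac29|Z|^2)+o(1)$. Hence
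\[
\mathcal B(w)=2\langle L_+\Re Z,\Re Z\rangle+2\langle L_-\Im Z,\Im Z\rangle+\|w_2-w_2^*\|_{(1)}^2+o(1),
\]
with $\|w_2^*\|_{(1)}\le C\|Z\|_{H^1}$. By \cite{W}, $L_+$ is coercive in $H^1$ on $\{A_0,A_0'\}^\perp$ and $L_-$ on $\{A_0\}^\perp$. The three corresponding inner products equal $\pm\e^{3/2}\langle w,g_i\rangle+o(1)$, which gives the bounds. For the last claim, take $Z$ to be the frequency truncation of $A_0$ and $w_2=w_2^*$.
\end{proof}

The existence part of the next lemma is classical \cite{IP}. We include it for the estimates.

\begin{lemma}\label{lem:wave}
There is an even wave $\phi$ of speed $c$ with $\|\cosh(\gamma\e y)(\phi-\Phi^0)\|_{H^4}\le C_N\e^{N-2}$ for all large $N$. For every $\sigma>0$ there is $M$ such that $\|\Sb_1(t,s)\|\le Me^{\sigma\e(t-s)}$ for $t\ge s$ and small $\e$.
\end{lemma}
\begin{proof}
On even functions, $\mathcal B$ is uniformly positive on a hyperplane and uniformly negative on a line. It is therefore uniformly invertible in the norm $\|\cdot\|_{(1)}$. Conjugation by $\cosh(\gamma\e y)$ changes it by $O(\gamma)$. For small $\gamma$, the linearization of \eqref{eq:TW} at $\Phi^0$ thus has an inverse of norm $O(\e^{-2})$ from weighted $L^2$ to weighted $H^4$. A contraction in the ball of radius $\e^3$ gives $\phi$, which is independent of $N$ by uniqueness.

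Let $(\LL+V)w=0$ and $W=(w,w_t)$. Then $\|W\|_{(1)}^2+\int Vw^2$ is conserved, and
\[
\frac d{dt}\|W\|_\X^2=-2\int Vw(w_t+cw')-c\int V'w^2 .
\]
With $f=w''+w$ we have $(w^2)'''+4(w^2)'=2wf'+6w'f$, whence
\[
3\int V'w^2=\int(2V'w-4Vw')f-\int(V'''+V')w^2 .
\]
Since $V,V'=O(\e)$ and $V'''+V'=O(\e^2)$, we get $|\frac d{dt}\|W\|_\X^2|\le C\e\|W\|_\X\|W\|_{(1)}$. For fixed $\eta>0$ and small $\e$, the quantity $Q=\|W\|_{(1)}^2+\int Vw^2+\eta\|W\|_\X^2$ is equivalent to $\|W\|_\X^2$ and satisfies $|\dot Q|\le C\eta^{1/2}\e Q$. It remains to choose $\eta$ small.
\end{proof}

From now on $\phi_1,\phi_2$ are these waves.

\subsection{The exact solution}

\begin{lemma}\label{lem:exact}
There is a solution of \eqref{eq:SB} with $\|U-\vec\phi_1-\vec\phi_2\|_\X\le C\e^{3/2}e^{\gamma\e t/2}$ for $t\le0$, for which Lemma \ref{lem:wkb}(ii) holds with $U$ in place of $\bar U$.
\end{lemma}
\begin{proof}
The residual of $\phi_1+\phi_2+w$ is $O(\e^{N-2})$ for $t\le T_0$, and $O(e^{\gamma\e t})$ for $t\le0$. It is therefore $O(\e^{N/2-1}e^{\gamma\e t/2})$ for $t\le T_0$. The potential of the linearized equation differs from $V_1+V_2$ by $O(\e^{3/2})$. By Lemmas \ref{lem:glue} and \ref{lem:wave}, $\|\Sb(t,s)\|\le Ce^{\gamma\e(t-s)/4}$. Choose $N$ with $N/2-2-\gamma K_0/2\ge21$. Duhamel's formula from $-\infty$ is then a contraction on $(-\infty,T_0]$. It yields a correction of size $C\e^{N/2-2}e^{\gamma\e t/2}\le\e^{20}$.
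\end{proof}

\section{Stability analysis}\label{sec:stab}

Let $P_1=P$, $P_2=-P$ and $S_j=E-c_jP_j$. The quadratic part of $S_j$ is $\frac12\|\cdot\|_{(j)}^2$. Let $d_j(U)$ be the distance in $\|\cdot\|_{(j)}$ from $U$ to the family $\{\vec\Phi_j^\theta(y_j-z):\theta,z\in\R\}$.

\begin{lemma}\label{lem:static}
If $d_j=d_j(U)\le\e^4$, then
\[
\delta d_j^2-C\e|P_j(U)-P_j(\vec\phi_j)|^2-\e^{10}\le S_j(U)-S_j(\vec\phi_j)\le Cd_j^2+\e^{10}.
\]
\end{lemma}
\begin{proof}
Take $j=1$. By nonstationary phase and Lemma \ref{lem:wave}, the values of $S_1$ and $P$ on the family equal those at $\vec\phi_1$ up to $O(\e^{20})$, and $S_1'=O(\e^{20})$ there. For $U=\vec\Phi^\theta+W$ with $W=(w,\tilde w)$ and $\|W\|_\X\le C\e^3$, we thus have
\[
S_1(U)-S_1(\vec\phi_1)=\tfrac12\mathcal B(w)+\tfrac12\|\tilde w+cw'\|_2^2+O(\e\|W\|_{(1)}^2+\e^{20}).
\]
This gives the upper bound.

For the lower bound, choose $(\theta,z)$ to minimize $\|w\|_2$, and translate so that $z=0$. We still have $\|W\|_\X\le C\e^3$, since the family has bounded frequencies up to negligible errors. Now $w$ is orthogonal to
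\[
\partial_\theta\Phi^\theta=-2\e g_2+O_{L^2}(\e^{3/2})\qquad\text{and}\qquad(\partial_y-\partial_\theta)\Phi^\theta=2\e^2g_3+O_{L^2}(\e^{5/2}).
\]
Also $P(U)-P(\vec\Phi^\theta)=4c\e\langle w,g_1\rangle+O(\e^{1/2}\|W\|_{(1)})$. Hence
\[
\e^3\sum_i\langle w,g_i\rangle^2\le C\e|P(U)-P(\vec\Phi^\theta)|^2+C\e^2\|W\|_{(1)}^2,
\]
and Lemma \ref{lem:coer} concludes the proof.
\end{proof}

Choose a smooth step $\psi$ from $0$ to $1$, with $\psi'$ supported in $[-1,1]$, such that $\zeta_1=\sqrt\psi$, $\zeta_2=\sqrt{1-\psi}$ and $h=\sqrt{\psi'}$ are smooth. We evaluate these functions at $x/L(t)$, where
\[
L(t)=(t/\e)^{1/2}+\e^3t .
\]
As $\e\to0$ we have $\e L\to\infty$, $\dot L\to0$ and $L/t\to0$, uniformly for $t\ge T_0$. For the solution of Lemma \ref{lem:exact}, set
\[
d(t)^2=\sum_jd_j(\zeta_jU)^2,\qquad\Pi(t)=P(\zeta_1U)-P(\vec\phi_1).
\]
That lemma gives $d(T_0)^2\le C\e^9$.

\begin{lemma}\label{lem:mom}
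Fix $K$, and suppose $d^2\le K\e^9$ on $[T_0,T]$. Let $\theta_j(t),z_j(t)$ realize the distances. For small $\e$ and $t\in[T_0,T]$, we have $|z_j(t)|\le C_K\e^2t$ and
\begin{align}
\Big\|U-\sum_j\vec\Phi_j^{\theta_j}(y_j-z_j)\Big\|_\X&\le C_K\e^{7/2},\label{eq:close}\\
\sum_j\big(S_j(\zeta_jU)-S_j(\vec\phi_j)\big)&=-c_+\Pi+o(\e^9),\label{eq:sum}\\
\Pi(t)-\Pi(T_0)&\ge-CK^{11/7}\e^{10}\log t-o(\e^9),\label{eq:mono}
\end{align}
where $C$ does not depend on $K$.
\end{lemma}
\begin{proof}
If the bound on $z_j$ holds at time $t$, both waves are at distance at least $t$ from $I=[-L,L]$. Then \eqref{eq:close} follows from $U=\sum\zeta_j(\zeta_jU)$. By Gronwall's inequality, \eqref{eq:close} persists on $[t,t+1]$ with frozen parameters and a larger constant. Two members of the family at distance $O(\e^{7/2})$ have centers within $O(\e^2)$, by the formulas for the tangent vectors above. So $z_j$ changes by $O(\e^2)$ in unit time, and the first two claims follow by induction.

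Put $D^2=K\e^9$. On $I$ the waves are negligible, so $\|U\|_{\X(I)}\le CD/\e$. Since $\sum\zeta_j\partial_x\zeta_j=0$, we have $\sum P(\zeta_jU)=P(U)$ and
\[
\sum_jE(\zeta_jU)=E(U)+O\big(D^2(\e L)^{-2}+(D/\e)^3\big)=E(U)+o(\e^9).
\]
The conserved quantities equal their values at $t=-\infty$. Therefore $P_j(\zeta_jU)-P_j(\vec\phi_j)=\Pi$ for both $j$, and \eqref{eq:sum} follows.

Next, $P(\zeta_1U)=-\int u_t(\psi u_x+\frac12\psi_xu)$, and the equation gives
\[
\dot\Pi=\int\psi_x\big(2u_{xx}^2+\tfrac12u\GG'(u)-\GG(u)\big)+\int\psi_{xxx}\big(\tfrac12uu_{xx}-u_x^2\big)-\int u_t\big(\psi_tu_x+\tfrac12\psi_{xt}u\big).
\]
Here $\psi_x=h^2/L$ and $\frac12u\GG'-\GG=O(u^3)$. The definition of the norms $\|\cdot\|_{(j)}$ gives $\|u_{xx}+u\|_{L^2(I)}\le CD$ and $\|hu_t\|_2\le C(D+\|hu_x\|_2)$. Put $g=hu$ and $\mathcal K=\|g_{xx}\|_2$. Commuting $h$ with derivatives costs $O(D/(\e L))$, so
\[
\|g\|_2+\|hu_t\|_2\le C(D+\mathcal K).
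\]
By interpolation, $\|g_x\|_2^2\le\|g\|_2\mathcal K$ and $\int h^2|u|^3\le C(D/\e)\|g\|_2^{7/4}\mathcal K^{1/4}$. Hence
\begin{align*}
L\dot\Pi&\ge\mathcal K^2-C\Big[\frac D\e(D+\mathcal K)^{7/4}\mathcal K^{1/4}+\dot L(D+\mathcal K)^{3/2}\mathcal K^{1/2}+\dot L^2(D+\mathcal K)^2+\frac{D^2}{(\e L)^2}\Big]\\
&\ge-CD^2\big[(D/\e)^{8/7}+\dot L^{4/3}+(\e L)^{-2}\big]
\end{align*}
by Young's inequality. Now $(D/\e)^{8/7}=K^{4/7}\e^4$ and $\dot L^{4/3}\le C(\e^4+(\e t)^{-2/3})$. We may assume $K\ge1$, and then
\[
\dot\Pi\ge-CK\e^9\big[K^{4/7}\e/t+\e(\e t)^{-7/6}\big].
\]
Since $\e T_0\to\infty$, integration gives \eqref{eq:mono}.
\end{proof}

\section{Results}\label{sec:results}

We begin with the result for waves of arbitrary amplitude.

\begin{theorem}[Inelasticity]\label{thm:inelastic}
For $j=1,2$, let $J_j\subset[\frac12,\sqrt2)$ be an open interval and let $J_j\ni c_j\mapsto\phi_j\in H^4$ be a continuous family of spectrally stable waves of speed $c_j$. For all $(c_1,c_2)$ in an open subset of $J_1\times J_2$ of full measure, the collision solution satisfies
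\[
\limsup_{t\to+\infty}\;t^s\,\|U(t)\|_{\X(|x|>\sqrt2t)}=\infty\qquad\text{for every }s>1 .
\]
In particular, no finite sum of traveling waves with speeds in $(0,\sqrt2)$ approximates $U(t)$ in $\X$ to order $t^{-s}$ as $t\to+\infty$.
\end{theorem}
\begin{proof}
The diagonal is a closed null set, so by the reflection $x\mapsto-x$ we may assume $c_1>c_2$. The functions $\mathcal T(k_*)$ and $\mathcal R(k_1,k_*)$ are continuous in $(c_1,c_2)$, by their formulas and the local uniformity of \eqref{eq:tail}. Their zero sets are thus relatively closed. They are null by Lemma \ref{lem:generic} and Fubini's theorem. Outside them, \eqref{eq:H} fails by Lemma \ref{lem:pole}. Finally, a sum of traveling waves is exponentially small in $|x|>\sqrt2t$.
\end{proof}

For the small waves of Lemma \ref{lem:wave}, define $\phi_j^\theta$ by $\widehat{\phi_j^\theta}(\xi)=e^{i[\xi]\theta}\hat\phi_j(\xi)$, where $[\xi]$ is the nearest integer. This slides the crests under a fixed envelope. Note that $\|\vec\phi_j\|_\X$ is of order $\e^{1/2}$.

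\begin{theorem}[Near-elasticity]\label{thm:elastic}
Let $\alpha_1,\alpha_2>0$. There are $C,K_0,\gamma,\delta>0$ such that, for small $\e$ and $c_j=(2-4\e^2\alpha_j^2)^{1/2}$, equation \eqref{eq:SB} has a solution with
\[
\|U(t)-\vec\phi_1(y_1)-\vec\phi_2(y_2)\|_\X\le C\e^{3/2}e^{\gamma\e t}\qquad\text{for }t\le0
\]
and
\[
\Big\|U(t)-\sum_{j=1,2}\vec\phi_j^{\,\theta_j(t)}\big(y_j-z_j(t)\big)\Big\|_\X\le C\e^{7/2}\qquad\text{for }\ \frac{K_0|\log\e|}{\e}\le t\le e^{\delta/\e},
\]
where $|z_j(t)|\le C\e^2t$. At the first of these times one can take $z_j=O(\e)$, with the crests of wave $j$ displaced forward by $z_j-\theta_j=\frac{36}{119}\e\alpha_{3-j}$.
\end{theorem}
\begin{proof}
Take the solution of Lemma \ref{lem:exact}. As $\vec\phi_j^\theta-\vec\Phi_j^\theta=O(\e^{20})$, only the long-time bound remains to be proved. Let $K$ be large and $\delta=K^{-11/7}$. Let $T\le e^{\delta/\e}$ be maximal such that $d^2\le K\e^9$ on $[T_0,T]$. The constants below do not depend on $K$, provided $\e$ is small depending on $K$.

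The upper bound of Lemma \ref{lem:static} and \eqref{eq:sum} give $\Pi(T_0)\ge-C\e^9$. By \eqref{eq:mono}, $\Pi\ge-C\e^9$ on $[T_0,T]$. We also have $|\Pi|\le1$. The lower bound of Lemma \ref{lem:static} now yields
\[
d^2\le C\big(-c_+\Pi+C\e\Pi^2\big)+o(\e^9)\le C'\e^9 .
\]
For $K>2C'$, continuity of $d$ forces $T=e^{\delta/\e}$. Estimate \eqref{eq:close} completes the proof.
\end{proof}

\begin{remark}
The proof also gives $|\Pi|\le C\e^9$, whereas each wave carries momentum of order $\e$. For a restoring force $f$ with $f'(0)=1$, the coupling constant in \eqref{eq:amp} is $f'''(0)-\frac{109}{119}f''(0)^2$. The two terms almost cancel for the exponential, so the crest shift is unusually small in this model.
\end{remark}

\section{Appendix}

Let $\kappa_0=\sqrt7/4$, the value of $a$ at $c=\frac12$. On $|\Im k|\le\kappa_0$, the principal branch of $\omega$ is holomorphic with $\Re\omega>0$. The function $v(k)=\Im\omega(k)/\Im k$ is smooth there, equals $\omega'$ on $\R$, and satisfies $v(\bar k)=v(k)=-v(-k)$. Let
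\[
G=\{k:\ 0<\Im k\le\kappa_0,\ \Re k>\Im k\}.
\]

\begin{lemma}\label{lem:disp}
\begin{itemize}
\item[(i)] For real $c$, the function $\omega(k)+ck$ is injective on $G$, with nonzero derivative. The function $v$ is strictly increasing along horizontal lines in $G$, and $(\Im k,v)$ maps $G$ homeomorphically onto $(0,\kappa_0]\times(0,\infty)$.
\item[(ii)] If $0<\Im k\le\kappa_0$ and $v(k)\ge\frac12$, then $k\in G$.
\item[(iii)] There is a unique $k_*\in G$ with $\omega(k_*)-c_2k_*=c_+k_1$. It satisfies $\Im k_*<a_1$ and $v(k_*)>c_1+2c_2\ge\frac32$.
\item[(iv)] If $\Omega(k)=\omega(k)-c_2k$ takes the same real value at two distinct points of $0\le\Im k\le\kappa_0$, then both points are real.
\end{itemize}
\end{lemma}
\begin{proof}
(i) On $G$ we have $0<\arg\omega<2\arg k$ and $\omega'=2k^3/\omega$. Hence $\arg k<\arg\omega'<\pi$, so $\Im\omega'>0$ on the convex set $G$. This gives injectivity and monotonicity. Moreover $v=0$ on $\Re k=\Im k$, and $v\sim2\Re k$ at infinity.

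(ii) For $k=s+i\kappa$ we have $v\Re\omega=2s(s^2-\kappa^2)$, so $v<0$ if $s<-\kappa$. If $|s|\le\kappa$, then $(\Re\omega)^2\ge\Re(1+k^4)\ge1-4\kappa^4\ge\frac{15}{64}$. Thus $v^2\le\frac{16}{27}\kappa_0^6\cdot\frac{64}{15}=\frac{343}{1620}<\frac14$.

(iii) The function $\tau=\omega(k)-c_2k-c_+k_1$ is real on the curve in $G$ given by $v=c_2+c_+a_1/\kappa$, $0<\kappa=\Im k\le a_1$. It tends to $+\infty$ as $\kappa\to0$. It suffices to show that $\tau<0$ at the endpoint $\kappa=a_1$, where $k=k_1+h$ with $h>0$.

Fix $c_1$ and let $c_2$ vary in $(0,\sqrt2)$. We have $\tau=\omega(k)-\omega(k_1)-c_2(k+k_1)$, which is negative for small $c_2$ because $\arg\omega'(k_1)>\arg k_1$. Suppose $\tau=0$. Multiplying by $(\omega(k)+\omega(k_1))/(k+k_1)$ and using $k_1^2=2b_1k_1-1$, we get
\[
h\big((4b_1+2h)k_1+h^2-2\big)=2c_2c_+k_1+c_2^2h .
\]
Hence $h(2b_1+h)=c_2c_+$ and $h^2=2+c_2^2$. This gives $2b_1h+2=c_1c_2<2$, which is impossible. So $\tau<0$ for all $c_2$.

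(iv) By (ii), the nonreal points where $\Omega$ is real form the curve $\{v=c_2\}\subset G$. By (i), $\Omega$ is strictly monotone along it. It tends to $\min_\R\Omega>0$ as $\Im k\to0$, and it vanishes at $k_2$. Its values on the curve are therefore distinct and smaller than $\min_\R\Omega$.
\end{proof}

\end{document}
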